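\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{parskip}
\usepackage[in]{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
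\newtheorem{rem}[subsection]{Remark}
\newtheoremstyle{numbered}{11pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{numbered}
\newtheorem{pp}[subsection]{}
\numberwithin{equation}{section}

\begin{document}

\title{Selmer groups, flat cohomology, and Hopf orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G10; Secondary 14F20, 14L15}
\keywords{Abelian variety, Selmer group, fppf cohomology, N\'{e}ron model, Hopf order}

\begin{abstract}
Given an isogeny $\phi\colon A \to B$ of abelian varieties over a number field, \v{C}esnavi\v{c}ius described the flat cohomology of the kernel of $\phi$ on N\'{e}ron models by local conditions, identified it with the $\phi$-Selmer group under explicit hypotheses, and gave conditions under which the Galois module $A[\phi]$ determines this Selmer group. We give a short proof of his theorem in full. Integral torsors are constructed by intersecting local rings of functions, and the local conditions are compared by multiplying by Tamagawa factors. The deepest input of the original proof, Raynaud's uniqueness theorem for finite flat models when $e < p - 1$, is not assumed: we deduce it in under a page from the convergence of the exponential, with no classification of group schemes.
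\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, and let $\phi\colon A \to B$ be an isogeny of abelian varieties over $K$. The Selmer group
\[
\Sel_\phi A \subset H^1(K, A[\phi])
\]
is formed by the classes that lie, at every place $v$, in the image of the Kummer map
\[
\kappa_v\colon B(K_v) \to H^1(K_v, A[\phi]).
\]
The ambient group involves only the finite Galois module $A[\phi]$, whereas the local conditions involve the points of $B$. For $p^\infty$-Selmer groups, Bloch and Kato \cite[\S3]{BK90} rewrote the local conditions in terms of the Tate module. At finite level, \v{C}esnavi\v{c}ius \cite[Thm.~1.1]{Ces16} showed that $A[\phi]$ suffices under explicit hypotheses, the link being the flat cohomology of an integral model of $A[\phi]$. Our purpose is to give a simpler proof of his result, which reads as follows.

\begin{thm}[\v{C}esnavi\v{c}ius]\label{main}
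Let $L/K$ be an extension of number fields, and let $\phi\colon A \to B$ be a $K$-isogeny of degree $n$. Write $\cA[\phi]$ and $\cA^L[\phi]$ for the kernels of $\phi$ on the N\'{e}ron models over $\cO_K$ and over $\cO_L$. For a finite place $v$ of $K$, write $p_v$ for its residue characteristic, $e_v$ for its absolute ramification index, and $c_{A, v}$, $c_{B, v}$ for the Tamagawa factors; write $c_{A, w}$, $c_{B, w}$ for the Tamagawa factors at a finite place $w$ of $L$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item
\begin{enumerate}[label={\upshape(\roman*)}]
\item \textup{(Propositions \ref{inj} and \ref{glue}.)} Restriction to the generic fiber embeds $H^1_\fppf(\cO_K, \cA[\phi])$ into $H^1(K, A[\phi])$ and, for $v \nmid \infty$, embeds $H^1_\fppf(\cO_v, \cA[\phi])$ into $H^1(K_v, A[\phi])$. Under these embeddings,
\[
H^1_\fppf(\cO_K, \cA[\phi]) = \{ \xi \in H^1(K, A[\phi]) : \xi_v \in H^1_\fppf(\cO_v, \cA[\phi]) \text{ for all } v \nmid \infty \}.
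\]
\item \textup{(Proposition \ref{selmer}.)} Suppose that the reduction of $A$ is semiabelian at every $v \mid n$, that $n$ is prime to $\prod_{v \nmid \infty} c_{A, v} c_{B, v}$, and that either $n$ is odd or $A(K_v)$ is connected for every real $v$. Then
\[
H^1_\fppf(\cO_K, \cA[\phi]) = \Sel_\phi A.
\]
\end{enumerate}
\item \textup{(Proposition \ref{determined}.)} Suppose that at every $v \mid n$ the reduction of $A$ is good and $e_v < p_v - 1$. Then the $\Gal(L^s/K)$-module $A[\phi](L^s)$ determines the $\cO_L$-group scheme $\cA^L[\phi]$ up to isomorphism.
\end{enumerate}
If the hypotheses of \textup{(b)} hold and $n$ is prime to $\prod_{w \nmid \infty} c_{A, w} c_{B, w}$, then this Galois module also determines the subgroup $\Sel_\phi A_L \subset H^1(L, A[\phi])$.
\end{thm}

Here ``determines'' means the following. If a second $K$-isogeny $\phi'\colon A' \to B'$ satisfies the same hypotheses, then every isomorphism of Galois modules $A[\phi] \simeq A'[\phi']$ extends to the integral kernels, and, in the last assertion, matches the Selmer groups.

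We work with rings of functions. A flat affine model of a finite $K$-scheme is a subring of a finite-dimensional $K$-algebra, and such a subring is the intersection of its completions. This remark does all the glueing in (a)(i) and (b). What remains of (b) is the uniqueness of Hopf orders when $e < p - 1$. If one Hopf order were strictly contained in another, the exponential would produce a nonconstant map from the affine line to a finite group scheme; Lemma \ref{key} makes this precise by comparing the degrees of two polynomials.

\subsection*{Remarks}

\begin{pp}
We keep the plan of \cite{Ces16}, which contains the only other complete proof known to us: describe flat cohomology by local conditions, compare these with the Kummer images, and recover the kernel place by place. The steps are carried out differently. We do not use the representability of torsors under N\'{e}ron models \cite[XI~3.1]{Ray70}, the N\'{e}ron property of such torsors, or formal glueing of schemes \cite[\S6.2, Prop.~D.4]{BLR90}, for which the classical Lemma \ref{lattice} is a sufficient substitute. (For glueing in the form of excision in flat cohomology, see \cite[Lemma 2.6]{DH19}.) We also bypass the index formulas of \cite[Prop.~2.5~(a)]{Ces16}, which Theorem \ref{main} does not need and which we do not reprove.
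\end{pp}

\begin{pp}
Theorem \ref{raynaud} is due to Raynaud \cite[Thm.~3.3.3]{Ray74}, and \cite{Ces16} quotes it. Raynaud's proof, also presented in \cite[\S4]{Tat97}, is a d\'{e}vissage to vector space schemes over finite fields followed by their classification. Another route is through Honda systems, see \cite{Con99}. From Raynaud we borrow only the first step, that any two models are dominated by a third. The good behavior of $\exp$ and $\log$ for $e < p - 1$ is classical, and the proof that $r = 0$ in Lemma \ref{key} imitates the usual proof that group-like elements are integral. We have not seen that lemma, or the resulting proof of Raynaud's theorem, elsewhere.
\end{pp}

\begin{pp}
The comparison of Kummer images with flat cohomology by means of Lang's theorem goes back to Mazur \cite{Maz72}; see \cite[Prop.~5.8]{MR15} for elliptic curves. Lemma \ref{real} is a special case of \cite[1.3]{GH81}. Lemma \ref{flat} is standard (compare \cite[\S7.3]{BLR90} and \cite[App.~B]{Ces16}), and Lemma \ref{closure} consists of easy cases of \cite[2.3.2]{Ana73} and \cite[Prop.~3.1]{GMB13}. We include proofs of all three lemmas.
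\end{pp}

\begin{pp}[The contents of the paper]
In \S\ref{sec-local} we prove the injectivity in (a)(i) and compare the local conditions. In \S\ref{sec-orders} we prove Raynaud's theorem and (b). The torsors needed for (a)(i) are built in \S\ref{sec-torsors}, and \S\ref{sec-selmer} concludes. The appendix, which is independent of the rest, proves two elementary facts about $\cA[\phi]$.
\end{pp}

\begin{pp}[Conventions and inputs]\label{inputs}
Group schemes are commutative, and $n = \deg \phi$ throughout. The N\'{e}ron models of $A$ and $B$ over $\cO_K$ are $\cA$ and $\cB$, with fiberwise identity components $\cA^0$ and $\cB^0$. For $v \nmid \infty$, the completed local ring is $\cO_v$, its residue field is $\bF_v$, the component group of $\cA_{\bF_v}$ is $\Phi_{A, v}$, and $c_{A, v} = \#\Phi_{A, v}(\bF_v)$. Besides textbook tools (faithfully flat descent, Cartier duality, Zariski's main theorem, the fibral flatness criterion), we use three results.
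\begin{itemize}
\item[(N)] The base change $\cA_{\cO_v}$ is the N\'{e}ron model of $A_{K_v}$, and an abelian scheme over $\cO_v$ is the N\'{e}ron model of its generic fiber \cite[\S1.2, Props.~4 and 8; \S7.2, Thm.~1]{BLR90}.
\item[(G)] For a smooth group scheme $\cX$ over a ring $R$, one has $H^1_\fppf(R, \cX) = H^1_\et(R, \cX)$. If $R = \cO_v$, this group maps bijectively to $H^1(\bF_v, \cX_{\bF_v})$ \cite[11.7]{Gro68}.
\item[(L)] A smooth connected algebraic group over a finite field has trivial $H^1$ \cite[Thm.~2]{Lan56}.
\end{itemize}
\end{pp}

\section{Integral classes and local Kummer images}\label{sec-local}

Let $R$ be $\cO_K$ or $\cO_v$, and let $F$ be its fraction field. Let $\cI \subset \cB$ be the image of $\phi\colon \cA \to \cB$ as an fppf sheaf. Whether or not $\phi$ is flat, the sequence $0 \to \cA[\phi] \to \cA \to \cI \to 0$ is exact, so we get an exact sequence
\begin{equation}\label{les}
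\cA(R) \xrightarrow{\phi} \cI(R) \xrightarrow{\delta} H^1_\fppf(R, \cA[\phi]) \to H^1_\fppf(R, \cA).
\end{equation}
It maps to the Kummer sequence of $\phi$ over $F$, and $\cA(R) = A(F)$ and $\cI(R) \subset \cB(R) = B(F)$.

\begin{prop}\label{inj}
The map $H^1_\fppf(R, \cA[\phi]) \to H^1(F, A[\phi])$ is injective.
\end{prop}

\begin{proof}
Let $j\colon \Spec F \to \Spec R$ be the generic point. The N\'{e}ron property gives $\cA = j_* A$ on the small \'{e}tale site, so by (G) and the Leray spectral sequence,
\[
H^1_\fppf(R, \cA) = H^1_\et(R, j_* A) \hookrightarrow H^1(F, A).
\]
A class $\xi$ that vanishes over $F$ therefore vanishes in $H^1_\fppf(R, \cA)$, so $\xi = \delta(b)$ with $b \in \cI(R)$. The Kummer class of $b$ is zero, so $b = \phi(a)$ with $a \in A(F) = \cA(R)$. Hence $\xi = 0$.
\end{proof}

\begin{prop}\label{local}
Let $v$ be a finite place. The following hold inside $H^1(K_v, A[\phi])$.
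\begin{enumerate}[label={\upshape(\alph*)}]
\item One has $c_{A, v} \cdot H^1_\fppf(\cO_v, \cA[\phi]) \subset \im \kappa_v$.
\item If $v \nmid n$ or $A$ has semiabelian reduction at $v$, then $c_{B, v} \cdot \im \kappa_v \subset H^1_\fppf(\cO_v, \cA[\phi])$.
\item If, in addition, $n$ is prime to $c_{A, v} c_{B, v}$, then $H^1_\fppf(\cO_v, \cA[\phi]) = \im \kappa_v$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By (G) and (L), the group $H^1_\fppf(\cO_v, \cA)$ embeds into $H^1(\bF_v, \Phi_{A, v})$. The latter is the cokernel of $\mathrm{Frob} - 1$ on the finite group $\Phi_{A, v}(\ov{\bF}_v)$, so its order is that of the kernel, namely $c_{A, v}$. Thus $c_{A, v}$ kills $H^1_\fppf(\cO_v, \cA)$, and \eqref{les} gives the claim.

(b) For $b \in B(K_v) = \cB(\cO_v)$, the point $c_{B, v} b$ lies in $\cB^0(\cO_v)$. By Lemma \ref{flat}, the map $\cA^0_{\cO_v} \to \cB^0_{\cO_v}$ is an fppf cover, so $c_{B, v} b \in \cI(\cO_v)$. Thus $c_{B, v} \kappa_v(b) = \delta(c_{B, v} b)$.

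(c) The group $H^1(K_v, A[\phi])$ is killed by $n$, so $c_{A, v}$ and $c_{B, v}$ act invertibly on each of its subgroups.
\end{proof}

\section{Recovering $\cA[\phi]$ from its generic fiber}\label{sec-orders}

Let $V$ be a finite-dimensional $K$-vector space. For an $\cO_K$-submodule $M \subset V$, not necessarily finitely generated, and a finite place $v$, set $M_v = M \otimes_{\cO_K} \cO_v \subset V_v$. A \emph{lattice} is a finitely generated submodule that spans $V$.

\begin{lemma}\label{lattice} \hfill
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $M$ spans $V$, then $M = \{ x \in V : x \in M_v \text{ for all } v \nmid \infty \}$.
\item Let $\Lambda \subset V$ be a lattice, and let $Q_v \subset V_v$ be spanning $\cO_v$-submodules with $Q_v = \Lambda_v$ for almost all $v$. Then $M = \{ x \in V : x \in Q_v \text{ for all } v \nmid \infty \}$ spans $V$, and $M_v = Q_v$ for all $v$.
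\end{enumerate}
\end{lemma}

\begin{proof}
For a lattice $\Lambda$, the primary decomposition of the torsion module $V/\Lambda$ is $\bigoplus_v V_v/\Lambda_v$. Its submodules are the direct sums of $\cO_v$-submodules of the summands. Thus $M \mapsto (M_v)_v$ is a bijection from the modules $\Lambda \subset M \subset V$ to the families of modules $\Lambda_v \subset Q_v \subset V_v$, with inverse given by the intersection in (b). For (a), choose $\Lambda \subset M$. For (b), multiply $\Lambda$ by a nonzero integer so that $\Lambda_v \subset Q_v$ for all $v$.
\end{proof}

\begin{pp}[Hopf orders and the exponential]\label{setup}
Let $\fo$ be a complete discrete valuation ring of characteristic $0$, with uniformizer $\pi$ and perfect residue field $k$ of characteristic $p$. Assume that $e = \ord_\pi(p)$ satisfies $e < p - 1$. Since $\ord_p(m!) \le \frac{m - 1}{p - 1}$ for $m \ge 1$,
\begin{equation}\label{est}
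\pi^m/m! \in \pi\fo \quad \text{for all } m \ge 1, \qquad \text{and} \qquad \pi^m/m! \to 0 \quad \text{as } m \to \infty.
\end{equation}
Hence, for every finite flat commutative $\fo$-algebra $C$, the series $\exp$ and $\log$ are mutually inverse isomorphisms between the groups $\pi C$ and $1 + \pi C$, functorially in $C$.

Fix a finite group scheme over the fraction field of $\fo$. A \emph{Hopf order} is the coordinate ring $H$ of a finite flat $\fo$-group scheme with this generic fiber, viewed as a subring of the coordinate ring $H[1/\pi]$ of the generic fiber. We write $\Delta$ for the comultiplication, $\ov{H}$ for $H/\pi H$, and
\[
\partial x = \Delta x - x \otimes 1 - 1 \otimes x.
\]
\end{pp}

\begin{lemma}\label{key}
Let $H \subset H'$ be Hopf orders. If $x \in \pi H'$ and $\partial x \in \pi(H \otimes H)$, then $x \in \pi H$.
\end{lemma}

\begin{proof}
By \eqref{est}, the coefficients of the power series $\exp(tx) = \sum_m t^m x^m/m!$ tend to $0$ in $H[1/\pi]$. So there is a least $r \ge 0$ for which
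\[
u = \pi^r \exp(tx)
\]
has coefficients in $H$, and the reduction $\ov{u}$ is a \emph{polynomial} in $\ov{H}[t]$. It is nonzero, by minimality if $r > 0$ and by its constant term if $r = 0$. Let $d$ be its degree and $a$ its leading coefficient.

Apply $\Delta$ coefficientwise. From $\Delta x = x \otimes 1 + 1 \otimes x + \partial x$ we get
\[
\pi^r \Delta u = (u \otimes 1)(1 \otimes u) \exp(t\, \partial x).
\]
By \eqref{est} again, $\exp(t\, \partial x)$ has coefficients in $H \otimes H$ and is congruent to $1$ modulo $\pi$. Therefore
\[
\pi^r \Delta \ov{u} = (\ov{u} \otimes 1)(1 \otimes \ov{u}) \qquad \text{in } (\ov{H} \otimes_k \ov{H})[t].
\]
The right side has degree exactly $2d$, because $a \otimes a \neq 0$. The left side vanishes if $r > 0$ and has degree at most $d$ if $r = 0$. Hence $r = 0$ and $d = 0$. The coefficient of $t$ in $u$ is then $x$, and it lies in $\pi H$.
\end{proof}

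\begin{thm}[Raynaud]\label{raynaud}
In the setting of \S\ref{setup}, any two Hopf orders coincide.
\end{thm}

\begin{proof}
Passing to the completed maximal unramified extension of $\fo$, which is faithfully flat and has the same $e$, we may assume that $k$ is algebraically closed. The subring generated by two Hopf orders is finite over $\fo$ and stable under the Hopf operations, so it is a Hopf order. It thus suffices to treat an inclusion $H \subset H'$.

Let $f\colon \ov{H} \to \ov{H}{}'$ be the induced map, let $D \to D'$ be the resulting homomorphism between the Cartier duals of $\Spec \ov{H}$ and $\Spec \ov{H}{}'$, and let $N$ be its kernel. The points of $D$ in a $k$-algebra $C$ are the units $g \in \ov{H} \otimes C$ with $\Delta g = g \otimes g$. Taking $C = k[\varepsilon]/(\varepsilon^2)$ and $C = k$, we find
\[
\mathrm{Lie}\, N = \{ \ov{x} \in \ov{H} : \partial \ov{x} = 0,\ f(\ov{x}) = 0 \}, \qquad N(k) = \{ \ov{g} \in \ov{H}^\times : \Delta \ov{g} = \ov{g} \otimes \ov{g},\ f(\ov{g}) = 1 \}.
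\]
A lift $x \in H$ of an element of $\mathrm{Lie}\, N$ satisfies the hypotheses of Lemma \ref{key}, so $\mathrm{Lie}\, N = 0$. A lift $g \in H^\times$ of an element of $N(k)$ satisfies
\[
g \in 1 + \pi H' \qquad \text{and} \qquad h := \Delta g/(g \otimes g) \in 1 + \pi(H \otimes H).
\]
Then $x = \log g$ lies in $\pi H'$, and $\partial x = \log h$ lies in $\pi(H \otimes H)$. Lemma \ref{key} gives $x \in \pi H$, so $g = \exp x \in 1 + \pi H$ and $\ov{g} = 1$.

The finite group scheme $N$ thus has a single point and zero tangent space, so it is trivial. Hence $D \to D'$ is a closed immersion of finite group schemes of the same order, that is, an isomorphism. By duality $f$ is an isomorphism, and $H = H'$ by Nakayama's lemma.
\end{proof}

\begin{rem}
For $\fo = \bZ_p[\zeta_p]$ one has $e = p - 1$, and $\log$ kills $\zeta_p \in 1 + \pi\fo$. The theorem fails there too, as $\mu_p$ and $\bZ/p\bZ$ have isomorphic generic fibers.
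\end{rem}

\begin{prop}[Theorem \ref{main} (b)]\label{determined}
Let $\phi\colon A \to B$ and $\phi'\colon A' \to B'$ be $K$-isogenies of degree $n$. Suppose that, for every $v \mid n$, both $A$ and $A'$ have good reduction at $v$ and $e_v < p_v - 1$. Then every $K$-isomorphism $\iota\colon A[\phi] \to A'[\phi']$ extends to an $\cO_L$-isomorphism $\cA^L[\phi] \to \cA'^L[\phi']$.
\end{prop}

\begin{proof}
By Lemmas \ref{flat} and \ref{closure}, the kernels are flat and affine, both over $\cO_K$ and over $\cO_L$. Using $\iota$, view the coordinate rings $H$ and $H'$ of $\cA^L[\phi]$ and $\cA'^L[\phi']$ as spanning subrings of one finite $L$-algebra. By Lemma \ref{lattice}~(a), it suffices to show that $H_w = H'_w$ for each finite place $w$ of $L$.

If $w \nmid n$, then $\Spec H_w$ is \'{e}tale over $\cO_w$ by Lemma \ref{flat}. The N\'{e}ron property extends $\iota$ to a map $\Spec H_w \to \cA'^L_{\cO_w}$, which $\phi'$ kills because it does so generically. Thus $H'_w \subset H_w$, and equality follows by symmetry.

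If $w \mid n$, let $v$ be the place of $K$ below $w$. Since $\cA_{\cO_v}$ is an abelian scheme, the affine scheme $\cA[\phi]_{\cO_v}$ is proper, hence finite. The same holds for $\phi'$, so Theorem \ref{raynaud} extends $\iota$ to an isomorphism $\cA[\phi]_{\cO_v} \simeq \cA'[\phi']_{\cO_v}$. By (N) we have $\cA^L_{\cO_w} = \cA_{\cO_w}$, and the flat closed subschemes $\cA^L[\phi]_{\cO_w}$ and $\cA[\phi]_{\cO_w}$ coincide because their generic fibers do. The same holds for $\phi'$, so base change to $\cO_w$ gives $H_w = H'_w$.
\end{proof}

\section{Integral torsors as intersections}\label{sec-torsors}

Together with Proposition \ref{inj}, the next result proves Theorem \ref{main}~(a)(i). It makes no assumption on $\phi$ or on the reduction of $A$.

\begin{prop}\label{glue}
If $\xi \in H^1(K, A[\phi])$ satisfies $\xi_v \in H^1_\fppf(\cO_v, \cA[\phi])$ for every $v \nmid \infty$, then $\xi$ comes from $H^1_\fppf(\cO_K, \cA[\phi])$.
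\end{prop}

\begin{proof}
By Lemma \ref{closure}, we may replace $\cA[\phi]$ by the flat affine group scheme $\cG = \Spec H$ defined there. Represent $\xi$ by a torsor $\Spec E$. This amounts to a finite \'{e}tale $K$-algebra $E \neq 0$ with a coaction $\rho\colon E \to E \otimes H_K$ for which
\[
\theta\colon E \otimes E \to E \otimes H_K, \qquad x \otimes y \mapsto (x \otimes 1)\rho(y),
\]
is bijective. For each $v \nmid \infty$, choose an extension of $\Spec E_v$ to a $\cG_{\cO_v}$-torsor. By descent, it is affine and faithfully flat, so it is the spectrum of a spanning $\cO_v$-subalgebra $Q_v \subset E_v$ with
\begin{equation}\label{loc-tors}
\rho(Q_v) \subset Q_v \otimes H_v \qquad \text{and} \qquad \theta(Q_v \otimes Q_v) = Q_v \otimes H_v.
\end{equation}
For almost all $v$, the group $\cG_{\cO_v}$ is finite \'{e}tale, hence so is $Q_v$. For such $v$, the ring $Q_v$ is the integral closure of $\cO_v$ in $E_v$, which equals $\Lambda_v$ for the integral closure $\Lambda$ of $\cO_K$ in $E$. By Lemma \ref{lattice}~(b), the ring
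\[
P = \{ x \in E : x \in Q_v \text{ for all } v \nmid \infty \}
\]
spans $E$ and satisfies $P_v = Q_v$ for all $v$.

The modules $P \otimes P$ and $P \otimes H$ are flat, so they are spanning submodules of $E \otimes E$ and $E \otimes H_K$. Lemma \ref{lattice}~(a) and \eqref{loc-tors} now give
\[
\rho(P) \subset P \otimes H \qquad \text{and} \qquad \theta(P \otimes P) = P \otimes H.
\]
Thus $\cG$ acts on $T = \Spec P$ (the axioms hold because they hold over $K$), and $T \times \cG \simeq T \times T$. The $\cO_K$-algebra $P$ is faithfully flat because every $Q_v$ is faithfully flat over $\cO_v$. It is of finite type by descent, since $P \otimes P \simeq P \otimes H$ is of finite type over $P$. So $T$ is an fppf $\cG$-torsor with generic class $\xi$.
\end{proof}

\section{Comparison with the Selmer group}\label{sec-selmer}

Only the archimedean places remain to be considered.

\begin{lemma}\label{real}
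If $v$ is real and $A(K_v)$ is connected, then $H^1(K_v, A) = 0$.
\end{lemma}

\begin{proof}
Let $g = \dim A$. The Lie group $A(K_v)$ is a compact torus of dimension $g$, so $A(K_v)[2]$ has $\bF_2$-dimension $g$. Let $\sigma$ be complex conjugation on the $2g$-dimensional space $A[2](\ov{K}_v)$. The operator $1 + \sigma = 1 - \sigma$ has square zero and kernel of dimension $g$, so its image equals its kernel. This says that $H^1(K_v, A[2]) = 0$, and this group surjects onto $H^1(K_v, A)[2] = H^1(K_v, A)$.
\end{proof}

\begin{prop}\label{selmer}
Under the hypotheses of Theorem \ref{main}~\textup{(a)(ii)}, one has $H^1_\fppf(\cO_K, \cA[\phi]) = \Sel_\phi A$.
\end{prop}

\begin{proof}
By (a)(i), both sides are cut out of $H^1(K, A[\phi])$ by local conditions. At the finite places these agree by Proposition \ref{local}~(c). At $v \mid \infty$ the left side imposes no condition, and neither does the right side: $H^1(K_v, A[\phi]) = 0$ if $v$ is complex or $n$ is odd, and otherwise $\kappa_v$ is surjective by Lemma \ref{real}.
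\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that $\phi$ and $\phi'$ satisfy the hypotheses of the last assertion. The inequalities $1 \le e_v < p_v - 1$ force $n$ to be odd, and good reduction persists over $L$. Proposition \ref{selmer} over $L$ therefore gives
\[
\Sel_\phi A_L = H^1_\fppf(\cO_L, \cA^L[\phi]) \qquad \text{and} \qquad \Sel_{\phi'} A'_L = H^1_\fppf(\cO_L, \cA'^L[\phi']).
\]
An isomorphism of $\Gal(L^s/K)$-modules $A[\phi](L^s) \simeq A'[\phi'](L^s)$ is a $K$-isomorphism $A[\phi] \simeq A'[\phi']$. By Proposition \ref{determined}, it carries the first of these groups onto the second.
\end{proof}

\appendix

\section{The kernel of an isogeny on N\'{e}ron models}

\begin{lemma}\label{flat}
Let $v$ be a finite place such that $v \nmid n$ or $A$ has semiabelian reduction at $v$. Then $\phi\colon \cA_{\cO_v} \to \cB_{\cO_v}$ is flat and maps $\cA^0_{\cO_v}$ onto $\cB^0_{\cO_v}$. In particular, $\cA[\phi]_{\cO_v}$ is flat; if $v \nmid n$, it is \'{e}tale.
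\end{lemma}

\begin{proof}
Multiplication by $n$ on $A$ factors through $\phi$, so the same is true on $\cA$, and $\cA[\phi] \subset \cA[n]$. If $v \nmid n$, then $n$ is invertible on the Lie algebra, so $\cA[n]_{\cO_v}$ is unramified. In the semiabelian case, the special fiber of $\cA[n]_{\cO_v}$ is finite because tori and abelian varieties have finite $n$-torsion. In either case, $\phi$ is on each fiber a homomorphism with finite kernel between smooth algebraic groups of the same dimension. Such a homomorphism is flat and is surjective on identity components. The fibral criterion gives flatness over $\cO_v$, and a flat unramified kernel is \'{e}tale.
\end{proof}

\begin{lemma}\label{closure}
The schematic closure $\cG$ of $A[\phi]$ in $\cA[\phi]$ is a flat affine subgroup scheme of finite type, and it equals $\cA[\phi]$ if the latter is flat. For $R = \cO_K$ and $R = \cO_v$, one has $H^1_\fppf(R, \cG) = H^1_\fppf(R, \cA[\phi])$.
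\end{lemma}

\begin{proof}
The closed subscheme $\cG$ is defined by the ideal of $\cO_K$-torsion functions. So it is flat, and
\[
\cG(X) = \cA[\phi](X) \qquad \text{for every flat $\cO_K$-scheme $X$.}
\]
Taking $X = \Spec \cO_K$, $\cG$, and $\cG \times \cG$ shows that $\cG$ is a subgroup scheme. The claim about $H^1$ follows as well: $H^1$ is computed by \v{C}ech cocycles, and fppf covers of $\Spec R$ and their fiber products are flat over $\cO_K$.

Since $\cG$ is flat and of finite type with finite generic fiber, it is quasi-finite; it is also separated. Affineness may be checked after localizing $\cO_K$ at a maximal ideal \cite[8.10.5]{EGA}. Zariski's main theorem then makes $\cG$ an open subscheme of $\Spec C$, with $C$ finite over a discrete valuation ring. As $C$ has finitely many primes, prime avoidance supplies an $s \in C$ that vanishes on the complement of $\cG$ and at no point of $\cG$. Thus $\cG = \Spec C[1/s]$.
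\end{proof}

\end{document}
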